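\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\CAP}{\mathrm{Cap}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

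\begin{document}

\title[Sharp volume criteria for non-symmetric operators]{Sharp volume criteria for the parabolicity of non-symmetric operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pessoa, Pigola and Setti proved that the classical area test for parabolicity remains valid for a drifted Laplacian when the non-symmetric part of the drift is square integrable with respect to an invariant measure. We replace their two hypotheses by a single weaker one, the divergence of an integral involving an effective area of geodesic spheres, and we show that it is optimal for every prescribed profile. We then obtain two-sided estimates of the Green function, which make the area test necessary and sufficient with no global integrability of the drift. They hold when the finite dimensional Bakry--\'Emery Ricci tensor is nonnegative. They also hold on doubling manifolds with a Poincar\'e inequality, under an upper bound for the non-symmetric capacity of balls. The latter case rests on a Harnack inequality whose proof uses no sector condition.
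\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected, complete, noncompact Riemannian manifold of dimension $m$, and let $X$ be a smooth vector field on $M$. The manifold is called \emph{$X$-parabolic} if every nonnegative supersolution of
\[
\Delta_X=\Delta-\la X,\nabla\,\cdot\,\ra
\]
is constant. If $X=\nabla f$, this operator is the weighted Laplacian $\Delta_f$, and its parabolicity is tied to the measure $e^{-f}\vol$ in two ways. Slow growth of the measure is sufficient on every complete manifold, see \cite{Gr}. It is also necessary under nonnegative Ricci curvature, by N.~Varopoulos \cite{Va} and P.~Li and S.T.~Yau \cite{LY}, and more generally under volume doubling and a Poincar\'e inequality, by the work of A.~Grigor'yan and L.~Saloff-Coste, see \cite{SC}.

For a general drift, volumes are computed with an \emph{invariant measure}, that is, a smooth measure $d\mu=e^{-f}d\vol$ such that $\int_M\Delta_X\vp\,d\mu=0$ for all $\vp\in C_c^\infty(M)$. Such measures always exist \cite[Section 2]{PPS}, and we fix one. With $\div_f=e^f\div(e^{-f}\,\cdot\,)$, invariance means that
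\[
Z\doteq X-\nabla f\qquad\text{satisfies}\qquad \div_fZ=0.
\]
We write $V(x,r)=\mu(B(x,r))$ and $d\sigma=e^{-f}d\mathscr H^{m-1}$. Having chosen an origin $o$, we set $\rho=d(o,\cdot)$, $B_r=B(o,r)$ and $A(r)=\sigma(\partial B_r)$. Our starting point is the following result of L.F.~Pessoa, S.~Pigola and A.G.~Setti \cite[Theorem 5.10]{PPS}.

\begin{theorem}[Pessoa--Pigola--Setti]\label{th:PPS}
Suppose that $\mu$ is \emph{canonical}, i.e., $\int_M|Z|^2d\mu<+\infty$, and that
\begin{equation}\label{area}
\int^{+\infty}\frac{dr}{A(r)}=+\infty .
\end{equation}
Then $M$ is parabolic for $\Delta_X$ and for its $\mu$-adjoint, and $\mu$ is the only invariant measure up to a constant factor.
\end{theorem}

A counterpart for Markov chains is due to A.~Gaudilli\`ere and C.~Landim \cite[Section 5]{GL}. For operators with rough coefficients in Euclidean domains, M.~Gim and G.~Trutnau \cite{GT} gave a volume test in which the $L^1$-growth of the radial part of $Z$ is controlled.

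In this paper we determine how large $Z$ may be in Theorem \ref{th:PPS}, and we extend the necessity part of the symmetric theory to general drifts.

\subsection{Main results: an optimal growth test}
Put $Z_\rho=\la Z,\nabla\rho\ra$, and let $\nabla^\top v=\nabla v-\la\nabla v,\nabla\rho\ra\nabla\rho$ be the gradient along geodesic spheres.

\begin{definition}
For $\ve\ge0$ and a.e.\ $r>0$, let $N_\ve(r)$ be the least constant $N\geq0$ such that
\begin{equation}\label{defN}
\int_{\partial B_r}vZ_\rho\,d\sigma\le\ve\sup_{\partial B_r}|v|+\Big(N\int_{\partial B_r}|\nabla^\top v|^2d\sigma\Big)^{1/2}\qquad\text{for all }v\in C^\infty(M),
\end{equation}
with $N_\ve(r)=+\infty$ if there is none. We call $A(r)+N_\ve(r)$ the \emph{effective area} of $\partial B_r$.
\end{definition}

Countably many $v$ suffice in \eqref{defN}, so $N_\ve$ is measurable. The effective area does not see the tangential part of $Z$, and it takes cancellations in $Z_\rho$ into account. It equals $A(r)$ whenever the total flux
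\[
\Phi(r)\doteq\int_{\partial B_r}|Z_\rho|\,d\sigma
\]
is at most $\ve$.

\begin{theoremA}\label{th:A}
Suppose that
\begin{equation}\label{effective}
\int^{+\infty}\frac{dr}{A(r)+N_\ve(r)}=+\infty\qquad\text{for every }\ve>0.
\end{equation}
Then all the conclusions of Theorem \ref{th:PPS} hold.
\end{theoremA}

\begin{corollaryA}\label{cor:B}
Each of the following conditions implies \eqref{effective}.
\begin{itemize}
\item[(i)] $\int_{\{r>1\,:\,\Phi(r)\le\ve\}}A(r)^{-1}dr=+\infty$ for every $\ve>0$.
\item[(ii)] Condition \eqref{area} holds, and
\[
\liminf_{R\to+\infty}\Big(\int_1^R\frac{dr}{A(r)}\Big)^{-1}\int_{B_R}Z_\rho^2\,d\mu=0 .
\]
\item[(iii)] $M=\rr^2$, $\mu=\vol$, and $\int_{B_R}|X|^2d\vol=O(\log^2R\,\log\log R)$.
\end{itemize}
\end{corollaryA}

Theorem \ref{th:PPS} is contained in (ii), where the $L^2$-norm of $Z$ is now allowed to diverge. The radial cut-offs behind the test of \cite{GT} exist only when (i) holds, see Remark \ref{rem:GT}. By (iii), a divergence-free planar field with $|X|=O(\rho^{-1}\log^\alpha\rho)$ gives a parabolic operator if $\alpha\le1/2$, although $\Phi$ may tend to infinity. This fails for every $\alpha>1/2$, see Example \ref{ex:plane}.

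No condition weaker than \eqref{effective} can be formulated in terms of the area and of upper bounds for $N_\ve$.

\begin{theoremA}[Optimality]\label{th:C}
Let $a\colon[1,+\infty)\to(0,+\infty)$ be smooth. Let $q_\ve\colon[1,+\infty)\to[0,+\infty]$, $\ve>0$, be lower semicontinuous functions, non-increasing in $\ve$. If
\[
\int_1^{+\infty}\frac{dr}{a(r)+q_{\ve_0}(r)}<+\infty\qquad\text{for some }\ve_0>0,
\]
then there are a complete metric on $\rr^2$, a smooth field $X$ and an invariant measure $\mu$ such that $A=a$ and $N_\ve\le q_\ve$ on $[1,+\infty)$ for all $\ve>0$, and the surface is not $X$-parabolic.
\end{theoremA}

\subsection{Main results: necessary and sufficient conditions}
Following \cite{PPS}, the $X$-capacity of a compact set $K$ in an open set $U\supset K$ is
\[
\CAP_X(K,U)=\inf\Big\{\int_U|\Delta_X\vp|\,d\mu\ :\ \vp\in C_c^\infty(U),\ \vp\ge1\text{ near }K\Big\}.
\]
We consider the following conditions, required for all balls $B=B(x,r)$ and all Lipschitz functions $v$, whose $\mu$-mean on $B$ is denoted by $v_B$:
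\begin{gather}
V(x,2r)\le C_DV(x,r),\tag{VD}\label{VD}\\
\int_B|v-v_B|^2d\mu\le C_Pr^2\int_B|\nabla v|^2d\mu,\tag{PI}\label{PI}\\
\CAP_X\big(\bar B(x,r),B(x,2r)\big)\le C_0\,r^{-2}V(x,r).\tag{Cap}\label{Cap}
\end{gather}
Only the last one involves $Z$. By \eqref{capup} below, it holds for instance if $\int_B|Z|\,d\mu\le C\mu(B)/r$ for all balls.

Let $g_X^\Omega(x,y)$ be the Dirichlet Green function of a smooth relatively compact domain, normalized by $\Delta_Xg^\Omega_X(\cdot,y)=-\delta_y$ with respect to $\mu$. Let $g_X\le+\infty$ be its limit along an exhaustion of $M$.

\begin{theoremA}\label{th:D}
Assume \eqref{VD} and \eqref{PI}. Then \eqref{Cap} is equivalent to the estimate
\begin{equation}\label{Gloc}
g_X^\Omega(x,y)\asymp\frac{r^2}{V(y,r)}\quad\text{whenever }\ B(y,4r)\subset\Omega\subset B(y,8r),\quad r\le d(x,y)\le2r.
\end{equation}
When these conditions hold, we have the following.
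\begin{itemize}
\item[1.] For all $x\ne y$, both sides being possibly infinite,
\begin{equation}\label{G}
g_X(x,y)\asymp\int_{d(x,y)}^{+\infty}\frac{s\,ds}{V(y,s)} .
\end{equation}
\item[2.] $M$ is $X$-parabolic if and only if \eqref{area} holds, if and only if
\begin{equation}\label{volume}
\int^{+\infty}\frac{r\,dr}{V(o,r)}=+\infty.
\end{equation}
\item[3.] Whether or not $M$ is $X$-parabolic, $\mu$ is the only invariant measure up to a constant factor.
\end{itemize}
\end{theoremA}

Neither \eqref{PI} nor \eqref{Cap} can be dropped from item 2, see Examples \ref{ex:plane} and \ref{ex:line}. The main step of the proof is a scale invariant Harnack inequality for $\Delta_X$. The earlier inequalities of this kind that we know of assume a bound on $Z$ itself. This is a form bound in the work of J.~Lierl and L.~Saloff-Coste \cite{LS}, and, in $\rr^m$, a Morrey bound \cite{NU} or a $BMO^{-1}$ bound \cite{SSSZ}. For symmetric Dirichlet forms, the sufficiency of doubling, Poincar\'e and a capacity bound was known as the resistance conjecture, and was recently proved by S.~Eriksson-Bique \cite{EB}. His proof goes through a cut-off Sobolev inequality for the energy. In our setting that inequality is trivially true and carries no information on $Z$, so a different argument is needed.

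Finally, under a curvature condition no hypothesis on $Z$ is required. For $m<n<+\infty$, let
\[
\ric_{X,n}=\ric+\frac12L_X\la\cdot,\cdot\ra-\frac1{n-m}X^\flat\otimes X^\flat .
\]

\begin{theoremA}\label{th:E}
If $\ric_{X,n}\ge0$, then \eqref{Gloc} and conclusions 1--3 of Theorem \ref{th:D} hold for any invariant measure $\mu$, with constants depending only on $n$.
\end{theoremA}

\subsection{Organization of the paper}
Section \ref{s:cap} expresses the $X$-capacity through equilibrium potentials. Theorems \ref{th:A} and \ref{th:C} and the related examples are in Section \ref{s:area}. Section \ref{s:harnack} contains the Harnack inequality, from which Theorem \ref{th:D} is derived in Section \ref{s:green}. Theorem \ref{th:E} is proved in Section \ref{s:geom}, with the help of a known gradient estimate recalled in the Appendix.

\section{Capacity for the drifted Laplacian}\label{s:cap}

We have $\Delta_X=\Delta_f-\la Z,\nabla\,\cdot\,\ra$. The $\mu$-adjoint is $\Delta_X^*=\Delta_f+\la Z,\nabla\,\cdot\,\ra$, again a drifted Laplacian with invariant measure $\mu$, and
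\begin{equation}\label{green}
\div_f(v\nabla u-u\nabla v-uvZ)=v\Delta_Xu-u\Delta_X^*v.
\end{equation}
The invariant measures of $\Delta_X$ are the measures $w\mu$ with $w>0$ and $\Delta_X^*w=0$. We shall use the following characterization \cite[Proposition 4.3 and Theorem 4.6]{PPS}.

\begin{proposition}\label{prop:known}
The following are equivalent: $M$ is $X$-parabolic; $M$ is parabolic for $\Delta_X^*$; $g_X\equiv+\infty$; $\CAP_X(K,M)=0$ for every compact set $K$.
\end{proposition}

A \emph{condenser} is a pair $(K,U)$ with $K$ compact, $U$ open and $K\subset U$. A \emph{cut-off} for it is a function $\vp\in C_c^\infty(U)$ with $0\le\vp\le1$ and $\vp=1$ near $K$. The condenser is \emph{smooth} if $K$ and $\bar U$ are compact smooth regions. In that case its \emph{equilibrium potential} is the continuous function $h$ which is $1$ on $K$, $0$ outside $U$, and $X$-harmonic in $U\setminus K$. We put $\E=\int_M|\nabla h|^2d\mu$, and denote by $h^*,\E^*$ the same objects for $\Delta_X^*$.

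In the next lemma, the identity $\E=\E^*$ is known, see \cite{LMS}. The factor $2$ was found for the Laplacian by H.~Brezis, M.~Marcus and A.~Ponce \cite{BMP}.

\begin{lemma}\label{lem:cap}
For a smooth condenser,
\begin{equation}\label{capE}
\tfrac12\CAP_X(K,U)=\E^*=\E=\int_{\partial K}|\nabla h|\,d\sigma=\int_{\partial U}|\nabla h|\,d\sigma .
\end{equation}
For an arbitrary condenser, $\CAP_X(K,U)$ is the infimum over all cut-offs of $\int|\Delta_X\vp|\,d\mu$, and also of $\int|\Delta_X^*\vp|\,d\mu$. In particular, $\CAP_X(\bigcup K_i,\bigcup U_i)\le\sum\CAP_X(K_i,U_i)$ for finite families.
\end{lemma}

\begin{proof}
Let $(K,U)$ be smooth and $\Theta\in C^2([0,1])$. Integrate $\div_f(\nabla\Theta(h)-\Theta(h)Z)=\Theta''(h)|\nabla h|^2$ over $U\setminus K$. The net flux of $Z$ through each of $\partial K$ and $\partial U$ is zero, so
\[
\int\Theta''(h)|\nabla h|^2d\mu=\Theta'(1)\int_{\partial K}|\nabla h|\,d\sigma-\Theta'(0)\int_{\partial U}|\nabla h|\,d\sigma .
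\]
The choices $\Theta(t)=t$ and $\Theta(t)=t^2/2$ give the last two equalities of \eqref{capE}. Hence $\int\beta(h)|\nabla h|^2d\mu=\E\int_0^1\beta$ for every continuous $\beta$.

Given $\delta>0$, take a smooth non-decreasing $\chi$, equal to $0$ near $0$ and to $1$ near $1$, with $\int_0^1|\chi''|\le2+\delta$. Then $\chi(h)$ is a cut-off and $\int|\Delta_X\chi(h)|\,d\mu\le(2+\delta)\E$. Thus $\CAP_X(K,U)\le2\E$.

Next, integrating \eqref{green} over $K$ and over $U\setminus K$, we get for $\vp\in C_c^\infty(U)$
\begin{equation}\label{dual}
\int_{\partial K}\vp|\nabla h^*|\,d\sigma=-\int h^*\Delta_X\vp\,d\mu=\int\big(\la\nabla h^*,\nabla\vp\ra+h^*\la Z,\nabla\vp\ra\big)d\mu .
\end{equation}
If $\vp\ge1$ on $K$, this and the invariance of $\mu$ give $\E^*\le\int(\frac12-h^*)\Delta_X\vp\,d\mu\le\frac12\int|\Delta_X\vp|\,d\mu$. So $2\E^*\le\CAP_X(K,U)\le2\E$. Exchanging $\Delta_X$ and $\Delta_X^*$ proves \eqref{capE}.

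Finally, a function $\vp$ admissible for an arbitrary condenser $(K,U)$ is admissible for a smooth one $(K',U')$ with $K\subset K'$ and $U'\subset U$. The functions $\chi(h)$ and $\chi(h^*)$ built on $(K',U')$ are cut-offs for $(K,U)$. By the above, both $\int|\Delta_X\chi(h)|\,d\mu$ and $\int|\Delta_X^*\chi(h^*)|\,d\mu$ are at most $1+\delta$ times the smaller of $\int|\Delta_X\vp|\,d\mu$ and $\int|\Delta_X^*\vp|\,d\mu$. This proves the second assertion. Subadditivity follows by adding cut-offs.
\end{proof}

We record two consequences. A cut-off satisfies
\begin{equation}\label{caplow}
\int|\nabla\vp|^2d\mu=\int\big(\tfrac12-\vp\big)\Delta_X\vp\,d\mu\le\tfrac12\int|\Delta_X\vp|\,d\mu .
\end{equation}
Moreover, \eqref{dual} extends to Lipschitz functions $\vp$ with compact support in $U$ which equal $1$ near $K$, the middle term being a distributional pairing. It then gives $\E^*\le\sqrt{\E^*}\,\|\nabla\vp\|_{L^2}+\|\la Z,\nabla\vp\ra\|_{L^1}$. Hence, for such $\vp$ and any condenser,
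\begin{equation}\label{capup}
\CAP_X(K,U)\le\int\big(2|\nabla\vp|^2+4|\la Z,\nabla\vp\ra|\big)d\mu .
\end{equation}

\section{Effective area growth and $X$-parabolicity}\label{s:area}

\subsection{The criterion}
As in \cite{GT}, we work with a bounded Green potential of finite energy. We estimate its flux on each sphere separately.

\begin{proof}[Proof of Theorem \ref{th:A}]
By Proposition \ref{prop:known} and the description of invariant measures preceding it, it is enough to prove $X$-parabolicity. Suppose that it fails. Fix $0\le\psi\in C_c^\infty(B_1)$ with $\int\psi\,d\mu=1$ and a smooth exhaustion $\Omega_k\supset\bar B_1$. The solutions of $\Delta_Xu_k=-\psi$ in $\Omega_k$, $u_k=0$ on $\partial\Omega_k$, increase to the smooth function $u=\int g_X(\cdot,y)\psi(y)\,d\mu(y)$.

By the maximum principle, $0\le u_k\le\Lambda\doteq\max_{\bar B_1}u$. Since $\div_fZ=0$, we also have $\int|\nabla u_k|^2d\mu=\int\psi u_k\,d\mu\le\Lambda$. Therefore
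\[
0\le u\le\Lambda,\qquad\int_M|\nabla u|^2d\mu\le\Lambda,\qquad\div_f(uZ-\nabla u)=\psi .
\]
Test the last equation with compactly supported functions of $\rho$ which are constant on $B_1$. By the co-area formula,
\[
1=\int_{\partial B_r}\big(uZ_\rho-\la\nabla u,\nabla\rho\ra\big)d\sigma\qquad\text{for a.e. }r>1.
\]
Take $\ve=1/(2\Lambda)$. When $N_\ve(r)$ is finite, \eqref{defN} and the Cauchy--Schwarz inequality give, with norms in $L^2(\partial B_r,\sigma)$,
\[
\tfrac12\le\sqrt{N_\ve(r)}\,\|\nabla^\top u\|+\sqrt{A(r)}\,\|\la\nabla u,\nabla\rho\ra\|\le\sqrt{A(r)+N_\ve(r)}\,\|\nabla u\| .
\]
Thus $\int_1^{+\infty}(A+N_\ve)^{-1}dr\le4\Lambda$, which contradicts \eqref{effective}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
(i) We have $N_\ve=0$ on $\{\Phi\le\ve\}$.

(ii) Let $D(R)=\int_{B_R}Z_\rho^2d\mu$. Since $\Phi^2\le AD'$ a.e.,
\[
\int_{\{1<r<R\,:\,\Phi(r)\le\ve\}}\frac{dr}{A(r)}\ge\int_1^R\frac{dr}{A(r)}-\frac{D(R)}{\ve^2}.
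\]
The right-hand side is unbounded above, so (i) holds.

(iii) As $Z_\rho$ has mean zero on circles, Wirtinger's inequality gives $N_\ve(r)\le N_0(r)\le r^2D'(r)$. By the Cauchy--Schwarz inequality,
\[
\int_R^{R^2}\frac{dr}{2\pi r+r^2D'(r)}\ge\frac{\log^2R}{2\pi\log R+D(R^2)} .
\]
For $R=\exp(2^k)$ this is at least $c/k$, and we sum over $k$.
\end{proof}

\begin{remark}\label{rem:GT}
The explicit test of \cite{GT} is obtained from compactly supported radial functions $\vp_k=\chi_k(\rho)\to1$ with $\int(|\nabla\vp_k|^2+|\la Z,\nabla\vp_k\ra|)\,d\mu\to0$. Their existence implies condition (i) of Corollary \ref{cor:B}, because
\[
\chi_k(1)\le\int_1^{+\infty}|\chi_k'|\,dr\le\frac1\ve\int|\chi_k'|\Phi\,dr+\Big(\int|\chi_k'|^2A\,dr\Big)^{1/2}\Big(\int_{\{r>1\,:\,\Phi\le\ve\}}\frac{dr}A\Big)^{1/2}.
\]
\end{remark}

\subsection{Optimality}
Consider a rotationally symmetric metric and measure on $\rr^2$ given, for $r\ge1$, by
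\[
dr^2+s(r)^2d\theta^2,\qquad d\mu=\frac{a(r)}{2\pi}\,dr\,d\theta .
\]
The metric is complete and $A=a$. For a smooth $F(r)\ge0$ vanishing on $[0,1]$, the field
\begin{equation}\label{model}
Z=\frac1{a}\big(F\cos\theta\,\partial_r-F'\sin\theta\,\partial_\theta\big)
\end{equation}
satisfies $\div_fZ=0$. So $\mu$ is invariant for $X=\nabla f+Z$. Denoting the mean over $\theta$ by square brackets, we have $\int_{\partial B_r}vZ_\rho\,d\sigma=F[v\cos\theta]=-F[v_\theta\sin\theta]$. It follows that
\begin{equation}\label{modelN}
\Phi\le F,\qquad N_0\le\frac{F^2s^2}{2a}.
\end{equation}

We bound capacities from below by a test function argument, in the spirit of the non-reversible Thomson principle \cite{LMS}. Let $h$ and $\E$ refer to $(\bar B_{r_0},B_R)$, and let $w$ be smooth with $|w|\le1$ on $\{r\geq r_0\}$. In the annulus $\la Z,\nabla h\ra=\Delta_fh$, so an integration by parts and \eqref{capE} give
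\begin{equation}\label{thomson}
\Big|\int_{B_R\setminus B_{r_0}}w\la Z,\nabla h\ra\,d\mu\Big|\le2\E+\sqrt\E\,\|\nabla w\|_{L^2(M\setminus B_{r_0})}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:C}]
Write $q=q_{\ve_0}$ and consider the open set $O=\{r>1:q(r)>a(r)\}$. By assumption, $\int_{[1,+\infty)\setminus O}dr/a$ and $\int_Odr/q$ are finite. For each integer $j\ge1$, choose a function in $C_c^\infty(O\cap(j,j+1))$, with values in $[0,\ve_0]$, which equals $\ve_0$ on $O\cap(j,j+1)$ outside a set of $dr/a$-measure at most $2^{-j}$. The sum $F$ of these functions is smooth, and
\[
0\le F\le\ve_0,\qquad\supp F\subset O,\qquad\int_1^{+\infty}\frac{(F-\ve_0)^2}{a}\,dr<+\infty .
\]
The function equal to $1/q$ on $\supp F$ and to $0$ elsewhere is upper semicontinuous, locally bounded and integrable. So it has a smooth, positive, integrable majorant $p$ on $[1,+\infty)$.

Set $s^2=2a/(\ve_0^2p)$ and define $Z$ by \eqref{model}. By \eqref{modelN}, $N_\ve=0$ if $\ve\ge\ve_0$, while $N_\ve\le N_0\le q\le q_\ve$ if $\ve<\ve_0$.

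It remains to exclude parabolicity. Take $r_0=1$ and $w=\cos\theta$, so that $\int_{M\setminus B_1}|\nabla w|^2d\mu=\frac{\ve_0^2}4\int_1^{+\infty}p\,dr<+\infty$. We integrate by parts first in $\theta$ and then in $r$, noting that $[h\cos2\theta]$ vanishes at $r=1$ and $r=R$:
\begin{align*}
\int_{B_R\setminus B_1}w\la Z,\nabla h\ra\,d\mu&=\int_1^R\big(F[h_r\cos^2\theta]+F'[h\cos2\theta]\big)dr\\
&=\int_1^R\big(F[h_r\cos^2\theta]-(F-\ve_0)[h_r\cos2\theta]\big)dr\\
&=-\frac{\ve_0}2+\int_1^R(F-\ve_0)[h_r\sin^2\theta]\,dr .
\end{align*}
The last integral is at most $\sqrt\E\,(\int_1^{+\infty}(F-\ve_0)^2a^{-1}dr)^{1/2}$ in absolute value. By \eqref{thomson}, $\ve_0/2\le2\E+C\sqrt\E$ with $C$ independent of $R$. Hence $\CAP_X(\bar B_1,M)=\inf_R\CAP_X(\bar B_1,B_R)>0$, and Proposition \ref{prop:known} concludes the proof.
\end{proof}

\begin{example}[The threshold in the Euclidean plane]\label{ex:plane}
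Let $s=r$, $a=2\pi r$, and $F=\log^\alpha r$ for $r\ge3$. Then $X=Z$ is divergence-free and $|X|=O(r^{-1}\log^\alpha r)$. If $\alpha>1/2$, the function $w=F^{-1}\cos\theta$ has finite energy on $\{r\geq3\}$. With $r_0=3$,
\[
\int_{B_R\setminus B_3}w\la Z,\nabla h\ra\,d\mu=-\frac12-\int_3^R\frac{\alpha\,[h_\theta\sin\theta\cos\theta]}{r\log r}\,dr=-\frac12+O(\sqrt\E),
\]
because $|h_\theta|\le r|\nabla h|$ and $\int_3^{+\infty}dr/(r\log^2r)<+\infty$. As before, \eqref{thomson} shows that the plane is not $X$-parabolic. Since $\int_{B_R}|X|^2d\vol=O(\log^{2\alpha+1}R)$, the exponent $2$ in Corollary \ref{cor:B}(iii) cannot be raised.
\end{example}

\begin{example}[Weighted lines]\label{ex:line}
Let $M=\rr$ and $d\mu=a(x)\,dx$, with $a$ even and $\int^{+\infty}dx/a=+\infty$. Take $Z=\delta a^{-1}\partial_x$ with $\delta>0$. The function $\exp(\delta\int_0^xdt/a)$ is positive, non-constant and $X$-harmonic, while the limit in Corollary \ref{cor:B}(ii) is $4\delta^2$. So the value $0$ there cannot be replaced by any positive number. For $a=\sqrt{1+x^2}$ we have $V(x,r)\ge r^2$ and $\int_{B(x,r)}|Z|\,d\mu=2\delta r$. This gives a non-parabolic example satisfying \eqref{VD}, \eqref{Cap} and \eqref{volume}.
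\end{example}

\section{A Harnack inequality for the $X$-Laplacian}\label{s:harnack}

Throughout this section we assume \eqref{VD}, \eqref{PI} and \eqref{Cap}, and constants depend only on $C_D,C_P,C_0$. By \eqref{VD}, there is $Q>0$ such that $V(x,R)\le C(R/r)^QV(y,r)$ whenever $r\le R$ and $d(x,y)\le2R$. Our goal is the following result.

\begin{theorem}\label{th:harnack}
There are constants $\eta\in(0,1)$ and $C_H$ such that, for all balls and all smooth $u>0$,
\begin{align}
\Delta_Xu\le0\ \text{ in }B(x,8r)\quad&\Longrightarrow\quad\inf_{B(x,2r)}u\ge\eta\inf_{B(x,r)}u,\tag{P}\label{P}\\
\Delta_Xu=0\ \text{ in }B(x,2r)\quad&\Longrightarrow\quad\sup_{B(x,r)}u\le C_H\inf_{B(x,r)}u.\tag{H}\label{H}
\end{align}
\end{theorem}

Condition \eqref{Cap} only controls the $L^1$-norm of $\Delta_X^*\vp$. It therefore bounds the energy of a subsolution by its supremum and not by its $L^2$-norm, which is too weak for the usual De Giorgi iteration. We compensate by cutting off only on the part of one sphere where the subsolution is large.

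\begin{lemma}\label{lem:cacc}
Let $D\Subset M$ be open, and let $v\le1$ be smooth and $X$-subharmonic near $\bar D$. Let $l\in[0,1]$ and $E=\partial D\cap\{v\ge l\}$. Then, for every open $U\supset E$,
\[
\int_{D\setminus U}|\nabla(v-l)_+|^2d\mu\le\tfrac12\CAP_X(E,U).
\]
\end{lemma}

\begin{proof}
The function $u=(v-l)_+^2$ is $C^{1,1}$, $0\le u\le1$, and $\Delta_Xu\ge2|\nabla(v-l)_+|^2$ a.e. Let $\vp$ be a cut-off for $(E,U)$. Near each point of $\partial D$, one of $u$ and $1-\vp$ vanishes identically. So \eqref{green}, applied to these two functions, can be integrated over $D$ with no boundary term:
\[
2\int_D(1-\vp)|\nabla(v-l)_+|^2d\mu\le\int_D(1-\vp)\Delta_Xu\,d\mu=-\int_Du\,\Delta_X^*\vp\,d\mu\le\int|\Delta_X^*\vp|\,d\mu .
\]
We conclude by Lemma \ref{lem:cap}.
\end{proof}

The next lemma is the core of the argument. The covering in Step 1 is the usual comparison between Hausdorff content and energy, as in \cite{HK}. The idea of gaining from a good choice of sphere appears, in a different form, in \cite{BS}.

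\begin{lemma}\label{lem:growth}
There is $\ve_1>0$ with the following property. If $v\le1$ is smooth and $X$-subharmonic in $B(x_0,2R)$, and
\[
\int_{B(x_0,2R)}\big(R^2|\nabla v_+|^2+v_+^2\big)d\mu\le\ve_1V(x_0,R),
\]
then $v\le1/2$ in $B(x_0,R)$.
\end{lemma}

\begin{proof}
The hypotheses are scale invariant, so we may assume that $x_0=o$, $R=1$ and $\mu(B_1)=1$. Put
\[
Y(k,s)=\int_{B_s}\big(|\nabla(v-k)_+|^2+(v-k)_+^2\big)d\mu .
\]
Let $0\le k<l\le1/2$ and $1\le r<s\le2$, and write $\delta=l-k$, $\gamma=s-r$. We claim that there are constants $C_1,C_2$ such that, for $0<\tau\le\gamma/27$,
\begin{equation}\label{step}
C_1Y(k,s)\le\delta^2\tau^Q\quad\Longrightarrow\quad Y(l,r)\le\frac{C_2\,\tau}{\gamma\,\delta^2}\,Y(k,s).
\end{equation}

\noindent{\bf Step 1: a covering.}
Let $w=(v-k)_+$ and $T=\{v\ge l\}\cap\bar B_{r+2\gamma/3}$. For $x\in T$ we have $B(x,\tau)\subset B_s$ and $V(x,\tau)\ge C^{-1}\tau^Q$. If $C_1$ is large, the assumption in \eqref{step} thus gives $w_{B(x,\tau)}\le\delta/2$, whereas $w(x)\ge\delta$. With $t_j=2^{-j}\tau$, the continuity of $w$, \eqref{VD} and \eqref{PI} yield
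\[
\frac\delta2\le\sum_{j\ge0}\big|w_{B(x,t_{j+1})}-w_{B(x,t_j)}\big|\le C\sum_{j\ge0}\Big(\frac{t_j^2}{V(x,t_j)}\int_{B(x,t_j)}|\nabla w|^2d\mu\Big)^{1/2}.
\]
Since $\sum_j(t_j/\tau)^{1/2}<4$, some term of the last series is at least $\delta(t_j/\tau)^{1/2}/(8C)$. Hence there is a radius $r_x\le\tau$ with
\[
\frac{V(x,r_x)}{r_x}\le\frac{C\tau}{\delta^2}\int_{B(x,r_x)}|\nabla w|^2d\mu .
\]
By compactness and Vitali's lemma, we can select finitely many disjoint balls $B(x_i,r_i)$ of this kind such that the balls $B(x_i,3r_i)$ cover $T$. They satisfy
\begin{equation}\label{content}
W\doteq\sum_i\frac{V(x_i,r_i)}{r_i}\le\frac{C\tau}{\delta^2}\,Y(k,s).
\end{equation}
In particular, since $r_i\le1$, we get $\int_{B_r}(v-l)_+^2d\mu\le\mu(T)\le CW$.

\smallskip
\noindent{\bf Step 2: choice of a sphere.}
Let $J(t)=\{i:|\rho(x_i)-t|<3r_i\}$. Each index $i$ belongs to $J(t)$ for $t$ in an interval of length $6r_i$. Averaging, we find $t\in(r+\gamma/3,r+2\gamma/3)$ with
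\[
\sum_{i\in J(t)}\frac{V(x_i,r_i)}{r_i^2}\le\frac{18\,W}\gamma .
\]
The balls $B(x_i,3r_i)$, $i\in J(t)$, cover $E=\partial B_t\cap\{v\ge l\}$. The set $U=\bigcup_{i\in J(t)}B(x_i,6r_i)$ does not meet $B_r$, because $9\tau\le\gamma/3$. By Lemma \ref{lem:cacc} with $D=B_t$, subadditivity, \eqref{Cap} and \eqref{VD},
\[
\int_{B_r}|\nabla(v-l)_+|^2d\mu\le\tfrac12\CAP_X(E,U)\le C\sum_{i\in J(t)}\frac{V(x_i,r_i)}{r_i^2}\le\frac{CW}\gamma .
\]
Together with Step 1, this proves \eqref{step}.

\smallskip
\noindent{\bf Step 3: iteration.}
Let $Y_j=Y\big((1-2^{-j})/2,\,1+2^{-j}\big)$, so that $\delta_j=2^{-j-2}$ and $\gamma_j=2^{-j-1}$. Choose
\[
b=4\cdot8^Q,\qquad\tau_0=\min\Big\{\frac1{54},\frac1{32C_2b}\Big\},\qquad\tau_j=8^{-j}\tau_0,\qquad\ve_1=\frac{\tau_0^Q}{16C_1}.
\]
Then $\tau_j\le\gamma_j/27$. If $Y_j\le\ve_1b^{-j}$, then $C_1Y_j\le\delta_j^2\tau_j^Q$, and \eqref{step} gives $Y_{j+1}\le32C_2\tau_0Y_j\le\ve_1b^{-j-1}$. Since $Y_0\le\ve_1$, we obtain $Y_j\to0$. Hence $Y(1/2,1)=0$.
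\end{proof}

\begin{lemma}\label{lem:pos}
For every $\theta\in(0,1]$ there is $\eta(\theta)\in(0,1)$ with the following property. If $u\ge0$ is smooth and $X$-superharmonic in $B(x,4R)$, and $\mu(B(x,R)\cap\{u\ge1\})\ge\theta V(x,R)$, then $u\ge\eta(\theta)$ in $B(x,R)$.
\end{lemma}

\begin{proof}
For $\Lambda>1$ let $v=-\Lambda^{-1}\log(u+e^{-\Lambda})$. Then $v\le1$ and $\Delta_Xv\ge\Lambda|\nabla v|^2$. By Kato's inequality, $\Delta_Xv_+\ge\Lambda|\nabla v_+|^2$ in the sense of distributions. For every cut-off $\vp$ for $(\bar B(x,2R),B(x,4R))$ we thus have
\[
\Lambda\int_{B(x,2R)}|\nabla v_+|^2d\mu\le\int v_+\Delta_X^*\vp\,d\mu\le\int|\Delta_X^*\vp|\,d\mu .
\]
By Lemma \ref{lem:cap} and \eqref{Cap}, the left-hand side is at most $CR^{-2}V(x,R)$. Moreover, $v_+$ vanishes on $\{u\ge1\}$, which fills a proportion at least $\theta/C_D$ of $B(x,2R)$. So \eqref{PI} gives
\[
\int_{B(x,2R)}\big(R^2|\nabla v_+|^2+v_+^2\big)d\mu\le\frac C{\theta\Lambda}V(x,R).
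\]
Fix $\Lambda$ so large that Lemma \ref{lem:growth} applies. Then $u\ge e^{-\Lambda/2}-e^{-\Lambda}$ in $B(x,R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:harnack}]
Property \eqref{P} is Lemma \ref{lem:pos} with $R=2r$ and $\theta=1/C_D$. The passage to \eqref{H} is a classical argument of Krylov and Safonov, cf.\ \cite{DB}. If $u$ is bounded and $X$-harmonic in $B(x,4t)$, apply Lemma \ref{lem:pos} with $\theta=1/2$ to a multiple of either $u-\inf u$ or $\sup u-u$. This gives
\begin{equation}\label{osc}
\osc_{B(x,t)}u\le\big(1-\tfrac12\eta(\tfrac12)\big)\osc_{B(x,4t)}u .
\end{equation}

Now let $u>0$ be $X$-harmonic in $B(x_0,20R)$, and write the constant in \eqref{P} as $2^{-\kappa}$. Let $x_1$ maximize $(R-d(x_0,x))^\kappa u(x)$ on $\bar B(x_0,R)$, and put $t=R-d(x_0,x_1)>0$. Then $u\le2^\kappa u(x_1)$ on $B(x_1,t/2)$. Iterating \eqref{osc}, we get $u\ge u(x_1)/2$ on $B(x_1,\lambda t)$ for a constant $\lambda\in(0,1/2)$. Apply \eqref{P} at $x_1$ with all the radii $2^i\lambda t<2R$, $i\geq0$. We obtain
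\[
\inf_{B(x_0,R)}u\ge\inf_{B(x_1,2R)}u\ge\frac12\Big(\frac{\lambda t}{4R}\Big)^\kappa u(x_1)\ge\frac12\Big(\frac\lambda8\Big)^\kappa\sup_{B(x_0,R/2)}u .
\]
To get \eqref{H}, chain this inequality with $R=r/20$ along the minimizing geodesics issuing from $x$.
\end{proof}

\begin{remark}
Let $M=\rr^m$, $\mu=\vol$, and $X_i=\sum_j\partial_j\Psi_{ij}$ with $\Psi$ skew-symmetric and in $BMO$. The drift term in \eqref{dual} then equals $-\sum_{i,j}\int(\Psi-\Psi_B)_{ij}\,\partial_jh^*\,\partial_i\vp$, and the John--Nirenberg inequality gives \eqref{Cap}. So, for smooth drifts, Theorem \ref{th:harnack} contains the elliptic Harnack inequality for $BMO^{-1}$ drifts of \cite{SSSZ}.
\end{remark}

\section{Volume growth and the Green function}\label{s:green}

The next proposition uses the Harnack inequality for $\Delta_X$ only, and not for its adjoint. This will matter in Section \ref{s:geom}. The summation over scales is modeled on the symmetric case, see \cite{GTe}.

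\begin{proposition}\label{prop:green}
Assume \eqref{VD}, \eqref{Cap}, \eqref{P}, \eqref{H} and, for all balls,
\begin{equation}\label{lower}
\CAP_X\big(\bar B(y,r),B(y,8r)\big)\ge c\,r^{-2}V(y,r).
\end{equation}
Then \eqref{Gloc} and \eqref{G} hold, with constants depending only on those in the assumptions. In particular, $M$ is $X$-parabolic if and only if \eqref{volume} holds.
\end{proposition}

\begin{proof}
Let $B(y,4r)\subset\Omega\subset B(y,8r)$ and $g=g_X^\Omega(\cdot,y)$. Integrating $\div_f(\nabla g-gZ)=-\delta_y$ gives $\int_{\partial\Omega}|\nabla g|\,d\sigma=1$. If $0<t<g(y)\le+\infty$ is a regular value, then $\min\{g/t,1\}$ is the equilibrium potential of $(\{g\ge t\},\Omega)$. By \eqref{capE},
\begin{equation}\label{level}
\CAP_X(\{g\ge t\},\Omega)=2/t .
\end{equation}

Let $\alpha=\max_{\partial B(y,r)}g=g(z)$ and $\beta=\min_{\bar B(y,2r)}g$. By the maximum principle, $\alpha<g(y)$ and $g\le\alpha$ outside $B(y,r)$. So $\{g\ge t\}$ is contained in $\bar B(y,r)$ for $t>\alpha$, and contains it for $t<\beta$. Letting $t\downarrow\alpha$ and $t\uparrow\beta$ in \eqref{level}, we deduce from \eqref{Cap} and \eqref{lower} that
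\[
\alpha\ge\frac{c\,r^2}{V(y,r)},\qquad\beta\le\frac{C\,r^2}{V(y,r)}.
\]
Since $\beta\le g\le\alpha$ on $\{r\le d(\cdot,y)\le2r\}$, estimate \eqref{Gloc} will follow once we show that $\alpha\le C\beta$.

By \eqref{H}, $g\ge\alpha/C_H$ on $B(z,r/2)$. Let $\Theta$ be smooth, concave and non-decreasing, with $\Theta(t)=t$ for $t\le\alpha$, and constant beyond some value smaller than $g(y)$. Then $u=\Theta(g)$ is smooth and $X$-superharmonic in $\Omega$, and $\min\{g,\alpha\}\le u\le g$. Any $x\in\bar B(y,2r)$ is joined to $z$, through $y$, by a path in $\bar B(y,2r)$ of length at most $3r$. Applying \eqref{P} at most $30$ times, to balls of radius $r/10$ centered on this path, we get $u(x)\ge\eta^{30}\alpha/C_H$. This proves \eqref{Gloc}.

Now fix $x\ne y$ and let $r_k=4^kd(x,y)$ for $k\geq0$. Choose smooth domains with $B(y,4r_k)\subset\Omega_k\subset B(y,8r_k)$, and put $g_k=g_X^{\Omega_k}(\cdot,y)$. The difference $g_{k+1}-g_k$ is $X$-harmonic in $\Omega_k$ and equals $g_{k+1}$ on $\partial\Omega_k\subset\{r_{k+1}\le d(\cdot,y)\le2r_{k+1}\}$. By \eqref{Gloc} and the maximum principle, it is comparable to $r_{k+1}^2/V(y,r_{k+1})$ throughout $\Omega_k$. Also $g_0(x)\asymp r_0^2/V(y,r_0)$. Summing and using \eqref{VD},
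\[
g_X(x,y)\asymp\sum_{k\ge0}\frac{r_k^2}{V(y,r_k)}\asymp\int_{d(x,y)}^{+\infty}\frac{s\,ds}{V(y,s)} .
\]
The last assertion follows from Proposition \ref{prop:known}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
Assume \eqref{Cap}. Given $y$ and $r$, choose $p$ with $d(p,y)=9r$. A cut-off $\vp$ for $(\bar B(y,r),B(y,8r))$ equals $1$ on $B(y,r)$ and $0$ on $B(p,r)$. So \eqref{VD} and \eqref{PI} on $B(y,10r)$ give $\int|\nabla\vp|^2d\mu\ge c\,r^{-2}V(y,r)$, and \eqref{lower} follows from \eqref{caplow}. Theorem \ref{th:harnack} and Proposition \ref{prop:green} now yield \eqref{Gloc}, item 1, and the equivalence of $X$-parabolicity with \eqref{volume}.

Condition \eqref{volume} always implies \eqref{area}, because $\int_r^{2r}dt/A(t)\ge r^2/V(o,2r)$. Conversely, \eqref{area} implies that $M$ is parabolic for $\Delta_f$, by Theorem \ref{th:A} with $Z=0$. The operator $\Delta_f$ satisfies \eqref{Cap} by \eqref{capup}. So the previous paragraph applies to it and gives \eqref{volume}. This proves item 2.

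By Lemma \ref{lem:cap}, $\Delta_X^*$ also satisfies \eqref{Cap}, hence \eqref{H}. Therefore the positive solutions of $\Delta_X^*w=0$ on $M$ are constant, which is item 3.

Finally, assume \eqref{Gloc}. By the minimum principle, $g_X^\Omega(\cdot,y)\ge c\,r^2/V(y,r)$ on $\bar B(y,r)$. Identity \eqref{level} holds unconditionally, and gives $\CAP_X(\bar B(y,r),B(y,8r))\le Cr^{-2}V(y,r)$. To obtain \eqref{Cap}, cover $\bar B(x,r)$ by a bounded number of balls of radius $r/8$ centered in it, and use subadditivity.
\end{proof}

\section{Geometric applications}\label{s:geom}

Assume that $\ric_{X,n}\ge0$, and write $d_p=d(p,\cdot)$. The Laplacian comparison theorem of D.~Bakry and Z.~Qian \cite{BQ} states that
\begin{equation}\label{comp}
\Delta_Xd_p\le\frac{n-1}{d_p}\qquad\text{on }M\setminus\{p\},
\end{equation}
in the barrier sense and in the sense of distributions; see also \cite[Section 7 and Appendix C]{PPS}. We shall verify the hypotheses of Proposition \ref{prop:green} directly, without \eqref{PI}. The invariant measure plays here the role that adjoint solutions play for equations in non-divergence form \cite{Ba}.

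\begin{proof}[Proof of Theorem \ref{th:E}]
All constants below depend only on $n$.

\smallskip
\noindent{\bf Step 1: doubling.}
This is known \cite{BQ,PPS}, and we recall the argument. For $0\le\zeta\in C_c^\infty(0,+\infty)$ let $\chi(t)=\int_t^{+\infty}s^{1-n}\zeta(s)\,ds$. By \eqref{comp}, $\Delta_X\chi(d_p)\ge-d_p^{1-n}\zeta'(d_p)$. The left-hand side has total mass zero, so $\int\zeta'(t)\,t^{1-n}\sigma(\partial B(p,t))\,dt\ge0$. Thus, outside a null set of radii,
\begin{equation}\label{BG}
t\mapsto t^{1-n}\sigma(\partial B(p,t))\quad\text{is non-increasing.}
\end{equation}
This gives \eqref{VD} with $C_D=2^n$.

\smallskip
\noindent{\bf Step 2: capacities.}
Let $\vp=\chi(d_y/r)$, where now $\chi$ is smooth, non-increasing, equal to $1$ on $[0,4/3]$ and to $0$ on $[5/3,+\infty)$. By \eqref{comp}, $\Delta_X\vp\ge-Cr^{-2}$. Take a smooth condenser with $\bar B(y,r)\subset K\subset B(y,5r/4)$ and $B(y,7r/4)\subset U\subset B(y,2r)$. Then \eqref{dual} gives $\E^*\le Cr^{-2}V(y,2r)$, which proves \eqref{Cap}.

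Next, for any point $p$, the function $\psi_p=(r/d_p)^n$ satisfies $\Delta_X\psi_p\ge2n\,d_p^{-2}\psi_p$ away from $p$, by \eqref{comp}. If $d(p,y)=9r$, then $\psi_p\le1$ and $\Delta_X\psi_p\ge c\,r^{-2}$ on $B(y,8r)$. Every cut-off $\vp$ for $(\bar B(y,r),B(y,8r))$ therefore satisfies
\[
c\,r^{-2}V(y,r)\le\int\psi_p\,\Delta_X^*\vp\,d\mu\le\int|\Delta_X^*\vp|\,d\mu .
\]
By Lemma \ref{lem:cap}, this is \eqref{lower}.

\smallskip
\noindent{\bf Step 3: Green function and parabolicity.}
If $u>0$ is $X$-superharmonic in $B(x,8r)$, comparison with the subsolution $\psi_x$ gives
\[
u\ge\frac{\psi_x-3^{-n}}{1-3^{-n}}\,\inf_{B(x,r)}u\qquad\text{on }\{r\le d_x\le3r\}.
\]
This implies \eqref{P}, while \eqref{H} is Proposition \ref{prop:CY} below. So Proposition \ref{prop:green} gives \eqref{Gloc}, \eqref{G}, and the equivalence of $X$-parabolicity with \eqref{volume}.

We already know that \eqref{volume} implies \eqref{area}. For the converse, take $p$ with $\rho(p)=2r$. By \eqref{VD} and \eqref{BG}, for a.e.\ $r$,
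\[
V(o,r)\le CV(p,r)\le C\mu(B_{3r}\setminus B_r)\le C\,rA(r).
\]

\smallskip
\noindent{\bf Step 4: uniqueness.}
Let $\tilde\mu=w\mu$ be another invariant measure. The Green function normalized with respect to $\tilde\mu$ is $g_X^\Omega(x,y)/w(y)$. Since \eqref{Gloc} holds for both measures,
\[
w(y)\asymp\frac{\tilde\mu(B(y,r))}{\mu(B(y,r))}\qquad\text{for all }y\in M,\ r>0 .
\]
Taking $r=d(y,y')$ and using \eqref{VD} for both measures, we find $w(y)\le Cw(y')$. So $\sup w\le C\inf w$ for every positive solution of $\Delta_X^*w=0$. If $w$ were not constant, $w-\inf w$ would be a positive solution by the strong maximum principle. Its infimum is zero, a contradiction.
\end{proof}

\begin{example}[No canonical measure]
Let $M=\rr^k\times\mathbb S^3$ with $k\geq1$, and let $X$ be a unit Hopf field on the second factor. Since $X$ is Killing, $\vol$ is invariant and $\ric_{X,m+1}=\ric-X^\flat\otimes X^\flat\ge0$. By Theorem \ref{th:E}, $\vol$ is the only invariant measure up to a factor. As $|Z|\equiv1$, the operator has no canonical measure and Theorem \ref{th:PPS} does not apply. Nevertheless, the area test correctly decides that $M$ is $X$-parabolic exactly when $k\le2$.
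\end{example}

\appendix

\section{The gradient estimate}

The Cheng--Yau estimate is known for general drifts, see \cite{Li}. We include the short proof of the consequence that we need.

\begin{proposition}\label{prop:CY}
If $\ric_{X,n}\ge0$, then \eqref{H} holds with $C_H=C_H(n)$.
\end{proposition}

\begin{proof}
Let $u>0$ be $X$-harmonic in $B(x,2r)$. Put $w=\log u$ and $P=|\nabla w|^2=-\Delta_Xw$. The Bochner formula gives
\[
\tfrac12\Delta_XP\ge\tfrac1n(\Delta_Xw)^2+\la\nabla w,\nabla\Delta_Xw\ra=\tfrac1nP^2-\la\nabla w,\nabla P\ra .
\]
Let $R=3r/2$ and $\zeta=(R^2-d_x^2)^2$ on $\bar B(x,R)$. Then $|\nabla\zeta|^2\le16R^2\zeta$ and, by \eqref{comp}, $\Delta_X\zeta\ge-4nR^2$. Consider a point where $G=\zeta P$ attains a positive maximum. By Calabi's trick we may assume that $\zeta$ is smooth there. At that point $\zeta\nabla P=-P\nabla\zeta$, and
\[
0\ge\zeta\Delta_XG\ge\tfrac2nG^2-8R\,G^{3/2}-(4n+32)R^2G .
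\]
Hence $G\le C(n)R^2$, so that $|\nabla\log u|\le C(n)/r$ on $B(x,r)$. Integrating along radial geodesics gives \eqref{H}.
\end{proof}

\end{document}
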